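\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\St}{\mathrm{S}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Card}{\mathrm{Card}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\seq}[1]{\langle #1\rangle}

\title{A Short Proof of the Generalized Morley's Omitting Types Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Erd\H{o}s-Rado classes, generalized indiscernibles, omitting types}

\begin{document}

\begin{abstract}
We give a short proof of Boney's theorem that combinatorial Erd\H{o}s-Rado classes are cofinally Erd\H{o}s-Rado, with the same cardinal bound. The finite pieces of blueprints that occur on $\lambda$-big structures form a tree, and this tree stops shrinking at some $\lambda$. One application of the partition relation then shows that it has no terminal node, and any branch is the required blueprint. The argument also covers end-approximated classes.
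\end{abstract}

\maketitle

\section{Introduction}

Where compactness is unavailable, indiscernibles are usually obtained from the following partition theorem \cite{er}.

\begin{fact}[Erd\H{o}s-Rado]\label{er-fact}
If $\kappa$ is infinite and $n<\omega$, then $\beth_n(\kappa)^+\to(\kappa^+)^{n+1}_\kappa$.
\end{fact}

Morley \cite{morley}, with an improvement by Chang \cite{chang}, used it to extract an Ehrenfeucht-Mostowski blueprint from a family of large models. Each type in the blueprint is realized in the given models, and this is why the construction preserves omission of types. Boney \cite{boney} replaced the linear orders that index the indiscernibles by any class $\cK$ satisfying a structural version of Fact \ref{er-fact}; an earlier framework of this kind is Shelah's \cite[Section 1(C)]{e59}. Boney calls such a $\cK$ a combinatorial Erd\H{o}s-Rado class. His main result, the Generalized Morley's Omitting Types Theorem \cite[Theorem 4.3]{boney}, says that blueprints can be extracted for all of these classes and gives an explicit bound.

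The difficulty is that the partition relation handles one arity at a time and shrinks the structure whenever it is used. The usual remedy is to work with homogeneous sets of all sizes at once. At each arity, one homogenizes cofinally many sets and then uses the pigeonhole principle to make cofinally many of the outcomes agree. In \cite{boney}, this is a recursion on five doubly indexed families of structures, maps, and ordinals, which are thinned and reindexed at every stage. The most economical versions that we know concern linear orders, such as Ben-Yaacov \cite[Lemma 1.2]{by} and Tent and Ziegler \cite[Lemma 7.2.12]{tz}. They need less notation but have the same inductive step.

We remove that step by showing that \emph{one homogeneous set of one fixed size is enough}. Let $T_\lambda$ be the set of finite pieces of blueprints that occur on $\lambda$-big structures. These sets decrease with $\lambda$, so by counting they are constant from some $\lambda$ on. Beyond that point, shrinking costs nothing: whatever occurs on a $\lambda$-big structure also occurs on a much bigger one, and we can homogenize that one back down to size $\lambda$. So the counting is done once, in advance, and each arity needs a single coloring. There are no families to thin or reindex, and no structure is carried from one arity to the next.

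The two ingredients, a partition relation and a count of types, are still Morley's. For linear orders, lying in every $T_\lambda$ is essentially the inductive hypothesis of \cite{tz}, which is the closest argument known to us. Waiting for a decreasing chain to stabilize is also a standard device, familiar from the Cantor-Bendixson analysis and from ranks in model theory. Related ordinal bounds underlie the treatments of Hanf numbers by Barwise and Kunen \cite{bk} and Shelah \cite[Section VII.5]{shc}. Our contribution is to use this device in place of the inductive step above.

\subsection{Outline}
Section \ref{prelim-sec} recalls the definitions. Section \ref{main-sec} proves the theorem directly from them, without quoting any result. Section \ref{further-sec} records a stronger conclusion and adapts the proof to end-approximations, which receive a separate and longer construction in \cite[Theorem 5.11]{boney}.

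\subsection{Conventions}
We work in ZFC. The letters $\alpha,\kappa,\lambda,\mu,\nu,\chi$ denote cardinals. The bound $\mu$ on the size of a language is infinite, as the count of types in \cite{boney} presupposes. Finite subsets of a linear order are identified with increasing tuples, and the empty tuple is allowed.

\section{Preliminaries}\label{prelim-sec}

The notions in this section are those of \cite[Sections 2 and 3]{boney}.

\subsection{Types and blueprints}

An \emph{abstract class} is a class $\cK$ of structures in one language with a partial order $\leq_\cK$ refining substructure, both invariant under isomorphism. It is \emph{ordered} if a distinguished symbol $<$ linearly orders each member. A \emph{$\cK$-embedding} is an embedding $h:I\to J$ with $h(I)\leq_\cK J$.

Consider the least equivalence relation on pairs $(\ba,I)$, with $\ba$ a finite tuple from $I\in\cK$, that identifies $(\ba,I)$ with $(h(\ba),J)$ for every $\cK$-embedding $h:I\to J$. Its classes are the \emph{$\cK$-types} $\tp_\cK(\ba;I)$. Passing to a $\leq_\cK$-substructure containing $\ba$ does not change the type, so we often write $\tp_\cK(\ba)$. The types of $n$-tuples form $\St^n_\cK$, those of increasing $n$-tuples form $\St^{inc,n}_\cK$, and $\St^{inc}_\cK=\bigcup_n\St^{inc,n}_\cK$. If an $n$-tuple $\ba$ has type $p$ and $s\subseteq n$, then $\ba^s$ is the subtuple with coordinates in $s$, and $p^s$ is its type.

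For the class of all $\tau$-structures under substructure, we write $\tp_\tau$ and $\St^n_\tau$. These types can be identified with quantifier-free types.\footnote{Embeddings preserve quantifier-free types, and tuples with the same quantifier-free type generate isomorphic substructures. For empty tuples in a language without constants, embed both structures in a structure on their disjoint union.} In particular, $|\St^n_\tau|\leq 2^\mu$ when $|\tau|\leq\mu$.

\begin{defin}
A \emph{blueprint proper for $\cK$} in the language $\tau$ is a function $\Phi$ on $\St^{inc}_\cK$ such that $\Phi(p)\in\St^n_\tau$ and $\Phi(p^s)=\Phi(p)^s$ whenever $p\in\St^{inc,n}_\cK$ and $s\subseteq n$.
\end{defin}

\subsection{Structural partition relations}

\begin{defin}
A \emph{bigness notion} for $\cK$ assigns to each $\lambda$ a nonempty subclass of $\cK$, whose members are called \emph{$\lambda$-big}, subject to two conditions:
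\begin{enumerate}
\item (monotonicity) if $J$ is $\nu$-big, $J\leq_\cK I$, and $\lambda\leq\nu$, then $I$ is $\lambda$-big;
\item an $\aleph_0$-big structure realizes every $\cK$-type.
\end{enumerate}
\end{defin}

From now on, $\cK$ is an ordered abstract class with a fixed bigness notion.

\begin{defin}\
\begin{enumerate}
\item The relation $\nu\xrightarrow{\cK}(\lambda)^n_\kappa$ holds if, for each $\nu$-big $I$ and each $c:[I]^n\to\kappa$, some $\lambda$-big $J\leq_\cK I$ is \emph{type-homogeneous} for $c$. This means that, for $\ba\in[J]^n$, the color $c(\ba)$ depends only on $\tp_\cK(\ba)$.
\item $\cK$ is a \emph{combinatorial Erd\H{o}s-Rado class}, witnessed by $F:\Card\times\omega\to\Card$, if $F(\lambda,n)\xrightarrow{\cK}(\lambda)^n_\kappa$ for all $\kappa<\lambda$ and $n<\omega$.
\end{enumerate}
\end{defin}

By monotonicity, the relation in (1) persists when $\nu$ is increased or $\lambda$ is decreased.

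\section{The Generalized Morley's Omitting Types Theorem}\label{main-sec}

The conclusion and the bound come from \cite[Definitions 4.1 and 4.2]{boney}.

\begin{defin}\label{er-def}
$\cK$ is \emph{cofinally $(\mu,\chi)$-Erd\H{o}s-Rado} if the following holds. Suppose that $|\tau|\leq\mu$ and that, for each cardinal $\alpha<\chi$, we have an $\alpha$-big $I_\alpha\in\cK$, a $\tau$-structure $M_\alpha$, and an injection $f_\alpha:I_\alpha\to M_\alpha$. Then some blueprint $\Phi$ proper for $\cK$ in the language $\tau$ satisfies the \emph{Erd\H{o}s-Rado condition}: given $p\in\St^{inc}_\cK$, for cofinally many cardinals $\alpha<\chi$ there is a realization $\ba$ of $p$ in $I_\alpha$ with
\[\tp_\tau(f_\alpha(\ba);M_\alpha)=\Phi(p).\]
\end{defin}

\begin{defin}
Put $g(\mu)=\sup_{n<\omega}2^{\mu\cdot|\St^n_\cK|}$. For $F:\Card\times\omega\to\Card$, put
\[\daleth_0=\aleph_0,\qquad \daleth_{\beta+1}=\sup_{n<\omega}F(\daleth_\beta,n),\qquad \daleth_\delta=\sup_{\beta<\delta}\daleth_\beta\quad(\delta\text{ limit}).\]
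\end{defin}

As is done tacitly in \cite{boney}, we take it that this sequence has not stalled:
\begin{equation}\label{grow}
\daleth_\beta<\daleth_{g(\mu)^+}\quad\text{for all }\beta<g(\mu)^+.
\end{equation}
This is automatic if $\sup_nF(\lambda,n)>\lambda$ for all infinite $\lambda$. The witnesses listed in \cite{boney} have that property, and any witness acquires it when replaced by $\max\{F(\lambda,n),\lambda^+\}$. So (\ref{grow}) excludes no class $\cK$. Remark \ref{grow-rem} shows that the stated bound is false without it.

\begin{theorem}[{Boney \cite[Theorem 4.3]{boney}}]\label{main-thm}
If $F$ witnesses that $\cK$ is a combinatorial Erd\H{o}s-Rado class, then $\cK$ is cofinally $(\mu,\daleth_{g(\mu)^+})$-Erd\H{o}s-Rado for every $\mu$.
\end{theorem}

\noindent{\bf Proof:} We need two properties of $\chi=\daleth_{g(\mu)^+}$:
\begin{enumerate}
\item[(a)] $\cf\chi>g(\mu)$;
\item[(b)] for all $\lambda<\chi$ and $n<\omega$, there is $\nu$ with $\lambda\leq\nu<\chi$ and $\nu\xrightarrow{\cK}(\lambda)^n_{2^\mu}$.
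\end{enumerate}
By (\ref{grow}), the $\daleth_\delta$ for limit $\delta<g(\mu)^+$ form a nondecreasing cofinal sequence in $\chi$, which gives (a). For (b), note that $2^\mu\leq g(\mu)<\chi$. So we can pick $\beta<g(\mu)^+$ with $\daleth_\beta>\lambda+2^\mu$ and take $\nu=\max\{\lambda,\daleth_{\beta+1}\}$.

Let $f_\alpha:I_\alpha\to M_\alpha$ be as in Definition \ref{er-def}, and write $c_\alpha(\ba)=\tp_\tau(f_\alpha(\ba);M_\alpha)$. A \emph{pattern} is a finite sequence $t=\seq{t_m:m<n}$ of functions $t_m:\St^{inc,m}_\cK\to\St^m_\tau$. There are at most $2^{\mu\cdot|\St^m_\cK|}$ choices for $t_m$, hence at most $g(\mu)$ patterns. Say that $J\leq_\cK I_\alpha$ \emph{follows} $t$ if $c_\alpha(\ba)=t_m(\tp_\cK(\ba))$ for all $m<n$ and $\ba\in[J]^m$. For infinite $\lambda<\chi$, let
\[T_\lambda=\{t: \text{for some $\alpha$ with $\lambda\leq\alpha<\chi$, some $\lambda$-big $J\leq_\cK I_\alpha$ follows $t$}\}.\]
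These sets decrease as $\lambda$ grows, and each contains the empty pattern. Let $T$ be their intersection.

\medskip
\noindent{\bf Claim 1:} $T=T_\lambda$ for some infinite $\lambda<\chi$.

For each pattern $t\notin T$, choose an infinite $\lambda_t<\chi$ with $t\notin T_{\lambda_t}$. By (a), some infinite $\lambda<\chi$ bounds all the $\lambda_t$.\hfill$\dag_{\text{Claim 1}}$

\medskip
\noindent{\bf Claim 2:} Every $t\in T$ has a one-step extension in $T$.

Let $n$ be the length of $t$. Take $\lambda$ from Claim 1 and $\nu$ from (b). Since $t\in T_\nu$, it is followed by a $\nu$-big $J\leq_\cK I_\alpha$ with $\alpha\geq\nu$. The partition relation gives a $\lambda$-big $J'\leq_\cK J$ and a function $t_n:\St^{inc,n}_\cK\to\St^n_\tau$ with $c_\alpha(\ba)=t_n(\tp_\cK(\ba))$ for all $\ba\in[J']^n$. Then $J'$ follows $t^\frown\seq{t_n}$, so $t^\frown\seq{t_n}\in T_\lambda=T$.\hfill$\dag_{\text{Claim 2}}$

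\medskip
By Claim 2, there is a sequence $\seq{t_n:n<\omega}$ with all its finite initial segments in $T$. Put $\Phi=\bigcup_nt_n$. Let $p\in\St^{inc,n}_\cK$ and let $\nu<\chi$ be infinite. For some $\alpha\geq\nu$, a $\nu$-big $J\leq_\cK I_\alpha$ follows $\seq{t_0,\dots,t_n}$. Being $\aleph_0$-big, $J$ contains a realization $\ba$ of $p$. Then $c_\alpha(\ba)=\Phi(p)$, which gives the Erd\H{o}s-Rado condition. The same tuple shows that $\Phi$ is a blueprint, since for $s\subseteq n$,
\[\Phi(p^s)=c_\alpha(\ba^s)=c_\alpha(\ba)^s=\Phi(p)^s.\]
\hfill$\dag_{\text{Theorem \ref{main-thm}}}$

\begin{remark}\label{grow-rem}
The proof in \cite{boney} uses (\ref{grow}) at its start, where it selects a $\daleth_\beta$-big structure from the given ones for each $\beta<g(\mu)^+$. To see that it is needed, take linear orders, with `$\lambda$-big' meaning `of size at least $\lambda$.' By Ramsey's Theorem and Fact \ref{er-fact}, there is a witness with $F(\aleph_0,n)=\aleph_0$ for all $n$. For this witness every $\daleth_\beta$ is $\aleph_0$. Now let $\tau$ consist of unary predicates $P_k$ for $k<\omega$. Let $I_k$ and $M_k$ have universe $\{0,\dots,k\}$, let $f_k$ be the identity, and in $M_k$ let $P_k$ hold everywhere and the other predicates nowhere. No $1$-type is realized in two different $M_k$, so linear orders are not cofinally $(\aleph_0,\aleph_0)$-Erd\H{o}s-Rado.
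\end{remark}

\section{Further results}\label{further-sec}

\subsection{Prescribing the beginning of the blueprint}

The proof produces big sets of witnesses, which is the strong form of the theorem in \cite[Theorem 5.2(1)]{boney}. It also shows that, past the threshold of Claim 1, every choice of a homogeneous set can be continued to a blueprint.

\begin{corollary}
Let $\chi$ be any cardinal satisfying (a) and (b), and let $f_\alpha:I_\alpha\to M_\alpha$ be as in Definition \ref{er-def}. There is $\lambda<\chi$ with the following property. If a pattern is followed by a single $\lambda$-big $J\leq_\cK I_\alpha$ with $\alpha\geq\lambda$, then it extends to a blueprint $\Phi$ such that, for all $n<\omega$ and $\nu<\chi$, there are $\alpha'\geq\nu$ and a $\nu$-big $J'\leq_\cK I_{\alpha'}$ with
\[\tp_\tau(f_{\alpha'}(\ba);M_{\alpha'})=\Phi(\tp_\cK(\ba))\quad\text{for all }\ba\in[J']^{\leq n}.\]
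\end{corollary}

\noindent{\bf Proof:} Only (a) and (b) were used about $\chi$. With $\lambda$ from Claim 1, the given pattern is in $T_\lambda=T$, so we can start the branch there. Every finite initial segment of the branch lies in every $T_\nu$.\hfill\dag

\subsection{End-approximations}

Trees of height $\omega$ can be handled through their truncations to finite height, as in Baldwin and Shelah \cite[Section 4]{bs}. Boney axiomatizes this by saying that $\cK$ is \emph{end-approximated} by combinatorial Erd\H{o}s-Rado classes $\cK^k$ for $k<\omega$ \cite[Definition 5.9]{boney}. We need only the following part of that definition, with embeddings written as inclusions. Each $I\in\cK$ has truncations $I\rest k\in\cK^k$, which are suborders of $I$, and:
\begin{enumerate}
\item[(E1)] if $I$ is $\lambda$-big, then so is $I\rest k$;
\item[(E2)] if $I$ and $J_0\leq_{\cK^k}I\rest k$ are $\lambda$-big, then $J_0=J\rest k$ for some $\lambda$-big $J\leq_\cK I$;
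\item[(E3)] for each $p\in\St^{inc}_\cK$, there are $k_p<\omega$ and a $\cK^{k_p}$-type $p'$ such that every realization of $p$ in any $I\in\cK$ lies in $I\rest k_p$ and realizes $p'$ there.
\end{enumerate}
The classes $\cK^k$ always have a common witness, namely the pointwise supremum of their witnesses. We continue to assume (\ref{grow}) and to compute $g$ in $\cK$.

\begin{theorem}[{Boney \cite[Theorem 5.11]{boney}}]
Suppose that (E1)--(E3) hold and that $F$ witnesses that every $\cK^k$ is a combinatorial Erd\H{o}s-Rado class. Then $\cK$ is cofinally $(\mu,\daleth_{g(\mu)^+})$-Erd\H{o}s-Rado for every $\mu$.
\end{theorem}

\noindent{\bf Proof:} As before, (a) holds, and (b) holds for each $\cK^k$. Enumerate $\omega\times\omega$. If $(m,k)$ is the $n$th pair, put
\[D_n=\{p\in\St^{inc,m}_\cK:k_p=k\}.\]
These blocks partition $\St^{inc}_\cK$, and we run the proof of Theorem \ref{main-thm} one block at a time. So the entry $t_n$ of a pattern is now a function $D_n\to\St^m_\tau$. A structure $J\leq_\cK I_\alpha$ follows a pattern $t$ of length $n$ if $c_\alpha(\ba)=t_i(p)$ whenever $i<n$ and $\ba$ realizes $p\in D_i$ in $J$. There are still at most $g(\mu)$ patterns, so Claim 1 is unchanged.

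For Claim 2, let $t\in T$ have length $n$, and let $(m,k)$ be the $n$th pair. Take $\nu$ with $\lambda\leq\nu<\chi$ and $\nu\xrightarrow{\cK^k}(\lambda)^m_{2^\mu}$. Take a $\nu$-big $J\leq_\cK I_\alpha$ that follows $t$, with $\alpha\geq\nu$. By (E1), there is a $\lambda$-big $J_0\leq_{\cK^k}J\rest k$ that is type-homogeneous for $c_\alpha$ on $m$-tuples. By (E2), $J_0=J'\rest k$ for some $\lambda$-big $J'\leq_\cK J$. Each $p\in D_n$ is realized in $J'$. By (E3), all its realizations there lie in $J_0$ and have the same $\cK^k$-type, so they have a common color $t_n(p)$. Hence $t^\frown\seq{t_n}\in T_\lambda=T$.

The union of a branch is checked as before, using for each $p$ an initial segment long enough to cover the blocks of the finitely many types $p^s$.\hfill\dag

\end{document}
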